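\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{{\cal C}}
\newcommand{\re}{{\rm Re}\,}

\begin{document}

\title{Universality of the Rise of $Kp$, $\pi p$ and $pp$ Total Cross Sections from Short-Distance QCD Evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fits to forward scattering test the equality of the coefficients $B$ in $\sigma_{\rm tot}\simeq B\log^2s$ for $Kp$ and $pp$ at the level of 15\%. We derive the exact equality $B_{Kp}=B_{\pi p}=B_{pp}$ in the Wilson-line description of high-energy QCD. The dynamical input is the leading-logarithmic evolution equation for small color dipoles, with a specified running coupling and an arbitrary confinement correction of order $r^2$ in the dipole size $r$. We also assume the Froissart limit on the interaction radius, color transparency, and that a quark dipole does not scatter more than a gluon dipole. We use no large-$N_c$ or mean-field approximation and no model of the hadron wave functions or of the edge of the disk. Blackness is not assumed. It follows from a positive sum rule, which shows that the grey part of the target has an area $o(\log^2s)$ on average over energy.
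\end{abstract}

\section{Introduction and Summary}

High-energy total cross sections are well fitted by $\sigma_{\rm tot}\simeq B\log^2s$, the fastest growth allowed by the Froissart--Martin bound\cite{froissart}. Global fits take a single $B$ for all hadrons\cite{COMPETE,HIIK}. The idea of asymptotically equal cross sections goes back to Gribov\cite{gribov}.

The existing QCD arguments for a common $B$ need information on long distances. Ferreiro et al.\cite{FIIM} obtained a target-independent $B$ for a small dipole by evolving a pion tail with the large-$N_c$ equation at fixed coupling. The survival of this tail was disputed\cite{KW}. Frankfurt, Strikman and Zhalov\cite{FSZ} matched a black core to a soft periphery. Giordano and Meggiolaro\cite{GM} continued a Wilson-loop correlator term by term from Euclidean space. Their $B$ is universal if the correlator vanishes or oscillates inside the disk, and can otherwise depend on the hadrons.

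The obstacle is the possibility of a grey disk, whose opacity depends on the projectile. Physical arguments against it were given in Refs.~\cite{kancheli,KMR}, and Weigert\cite{weigert} found that the purely perturbative evolution has an attractive black fixed point. To control $B$, one must exclude greyness over the whole expanding disk, for an evolution which confinement modifies in an unknown way.

On the empirical side, Ishida and Igi\cite{II} fitted each process separately and found $B_{pp}=0.280\pm0.015$~mb. Ishida and Barger\cite{IB} used continuous moment sum rules to obtain $B_{Kp}=0.328\pm0.045$~mb. We know of no more precise independent value.

In this paper we prove that
\begin{equation}
B_{K^\mp p}=B_{\pi^\mp p}=B_{\bar pp}=B_{pp}
\label{main}
\end{equation}
follows at $N_c=3$ from four assumptions, stated in \S2. The key observation is that the dipole evolution rate, divided by $\alpha_s(r)r^2$, is a sum of autocorrelation functions. This gives a sum rule whose main term is a sum of squares (\S3). The Froissart bound makes the other side of the sum rule small. As a result, almost every part of the target is either transparent to all color singlets or black to all of them (\S4), and Eq.~(\ref{main}) follows (\S5).

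The result is a theorem about the leading-logarithmic evolution. It is not a proof from the QCD Lagrangian, and it involves no new fit to data.

\section{Formulas}

Let $Y=\log(s/s_0)$. The proton target is described by a probability ensemble $\langle\cdots\rangle_Y$ of Wilson lines $U_x\in SU(3)$, where $x$ is a point of the transverse plane\cite{nachtmann,balitsky}. We use the representations $R=3$ and $R=8$, the latter by real matrices, and omit the label when a formula holds for both. For matrices we put
\[
(A,A')=\frac{{\rm tr}\,A^\dagger A'}{\dim R},\qquad \|A\|^2=(A,A),
\]
so that $\|U_x\|=1$. The dipole $S$-matrix is $S_{xy}=(U_x,U_y)$, and the dipole cross section is
\begin{equation}
\sigma_R(r,Y)=2\int d^2z\,\langle1-\re S_{z,z+r}\rangle_Y=\int d^2z\,\langle\|U_{z+r}-U_z\|^2\rangle_Y .
\label{dip}
\end{equation}

For a gluon emitted at $z$ from a dipole $(x,y)$, write $u=x-z$, $v=y-z$ and $r=u-v$. Let $u_<$ and $u_>$ be the smaller and the larger of $|u|,|v|$. Define
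\begin{equation}
\begin{split}
&W_u=U_{z+u}U_z^\dagger,\qquad \C W=\sum_a[T^a,[T^a,W]],\\
&G(u,v)=\int d^2z\,\langle\re(W_u,\C W_v)\rangle_Y .
\end{split}
\end{equation}
Here $\C$ is the Casimir operator on $R\otimes\bar R$. It vanishes on the unit matrix, and its other eigenvalues are among $3,6,8$. Hence
\begin{equation}
3\left(\|W\|^2-|(1,W)|^2\right)\le(W,\C W)\le8\|W-1\|^2 ,
\label{gap}
\end{equation}
and $|G(u,v)|\le8\sqrt{\sigma(u)\sigma(v)}$.

In this notation the dipole equation of Balitsky\cite{balitsky,weigert} is
\begin{equation}
\partial_Y\langle S_{xy}\rangle=-\frac{1}{2\pi^2}\int d^2z\ \alpha_s\frac{r^2}{u^2v^2}\,\langle(W_u,\C W_v)\rangle .
\label{bal}
\end{equation}
For $R=3$ one has $(W_u,\C W_v)=3(S_{xy}-S_{xz}S_{zy})$, which gives the familiar form. We never factorize the average.

We use Eq.~(\ref{bal}) only below a fixed distance $r_0<1/\Lambda$, which may be as small as one likes. The one-loop coupling is $\alpha(r)=1/[\beta\log(1/|r|\Lambda)]$ with $\beta>0$. In the kernel we take
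\begin{equation}
\alpha_s=\alpha(r)\,\kappa(u,v),\qquad \kappa(u,v)=\frac{\alpha(u_<)}{\alpha(u_>)}\,\theta(u_><r_0).
\label{run}
\end{equation}
When one of the three sizes is much smaller than the others, this is the coupling at the smallest size, as required by the quark-loop calculation\cite{balrun}. For any $u_><r_0$ it differs from that coupling by a factor $1+O(\alpha)$.

Our assumptions are the following. The letter $C$ denotes constants.

\medskip\noindent
{\bf (A1) Eikonal scattering.} A projectile $h$ is a normalized, $Y$-independent color-singlet state of quarks, antiquarks and gluons, and
\begin{equation}
\begin{split}
\sigma^{hp}_{\rm tot}&=2\int d^2b\,\langle1-\re S_h(b)\rangle_Y,\\
S_h(b)&=\sum_n\int d^2x_1\cdots d^2x_n\ {\rm tr}\left[\varrho_n(x)\,U_{b+x_1}\otimes\cdots\otimes U_{b+x_n}\right].
\end{split}
\label{had}
\end{equation}
The sum runs over Fock components, and each $U$ is in the representation of its parton. The color density matrices $\varrho_n\ge0$ are supported on singlets, and $\sum_n\int{\rm tr}\,\varrho_n=1$. We smear the center of $h$ with a fixed normalized distribution. This leaves $\sigma_{\rm tot}$ unchanged and makes $\varrho_n$ an integrable function of all $n$ positions.

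\medskip\noindent
{\bf (A2) Froissart radius and color transparency.} The cross sections are bounded on bounded intervals of $Y$. For some length $L$, impact parameters larger than $LY$ contribute $o(Y^2)$ to each $\sigma_{\rm tot}^{hp}$, and to $\sigma_R(r,Y)$ uniformly in $|r|\le r_0$. Moreover $\sigma_R(r,Y)\le C|r|^\gamma e^{CY}$ for some $\gamma>0$. The last condition says that the saturation momentum grows at most as a power of $s$.

\medskip\noindent
{\bf (A3) Evolution of small dipoles.} For $R=3,8$ and $|r|\le r_0/2$,
\begin{equation}
\frac{\pi^2}{\alpha(r)r^2}\,\partial_Y\sigma(r,Y)=\int d^2u\,\frac{\kappa(u,v)G(u,v)}{u^2v^2}+\Delta(r,Y),\qquad \Delta\ge-C(1+Y)^2,
\label{evo}
\end{equation}
where $v=u-r$.

\medskip\noindent
{\bf (A4) Quarks do not scatter more than gluons.} For $|r|\le r_0/2$, $\sigma_3(r,Y)\le\sigma_8(r,Y)+o(Y^2)$.

\medskip
The term $\Delta$ stands for all long-distance physics and is otherwise arbitrary. Its bound has a simple meaning. A neutral dipole radiates beyond $r_0$ at a rate of order $\alpha r^2/r_0^2$, and an emission can at most remove the whole cross section, which is $O(Y^2)$. Assumption (A4) holds for weak scattering, where $\sigma_3/\sigma_8=4/9$, and in the Gaussian model, where $\langle S^{(8)}\rangle=\langle S^{(3)}\rangle^{9/4}$. It serves only to exclude fields with values in the center $Z_3$, which gluons cannot see.

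\medskip\noindent
{\bf Theorem.} {\it Under (A1)--(A4), any two projectiles $h,h'$ satisfy
\begin{equation}
\lim_{Y\to\infty}\frac1{Y^3}\int_0^YdY'\,\left|\sigma_{\rm tot}^{hp}(Y')-\sigma_{\rm tot}^{h'p}(Y')\right|=0 .
\label{thm}
\end{equation}
In particular, if both cross sections have the form $B\log^2s+o(\log^2s)$, then $B_{hp}=B_{h'p}$.}

\section{A Positive Sum Rule}

Let $\phi\ge0$ be a smooth even function with unit integral, supported in $|x|\le\ell/2$, where $\ell\le r_0/2$. For $0<\epsilon<r_0$ put
\begin{equation}
g(u-v)=\int d^2w\,\phi(w-u)\phi(w-v),\qquad \psi(r)=\min\left\{1,\frac{\alpha(r)^2}{\alpha(\epsilon)^2}\right\}.
\end{equation}
We multiply Eq.~(\ref{evo}) by $g(r)\psi(r)$ and integrate over $r$. The integral over $u$ and $v$ converges absolutely by (A2). Writing $\psi(r)=\psi(u_>)+[\psi(r)-\psi(u_>)]$ in it, we obtain the sum rule
\begin{equation}
P_\epsilon=\frac{dH}{dY}-\int d^2r\,g\psi\Delta-\int d^2u\,d^2v\ e_\epsilon\,G ,
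\label{sr}
\end{equation}
where
\begin{align}
P_\epsilon&=\int d^2u\,d^2v\ g(u-v)\,\psi(u_>)\,\frac{\kappa\,G}{u^2v^2},\\
H&=\pi^2\int d^2r\,\frac{g(r)\psi(r)}{\alpha(r)r^2}\,\sigma(r,Y),\\
e_\epsilon&=g(u-v)\left[\psi(u-v)-\psi(u_>)\right]\frac{\kappa}{u^2v^2}.
\end{align}
We consider these three quantities in turn.

\medskip\noindent
{\it $P_\epsilon$ is a sum of squares.} Let $\mu$ be the positive measure on $[\epsilon,r_0]$ defined by $\mu([\lambda,r_0])=\alpha(\lambda)^{-2}$. For $u_><r_0$,
\[
\psi(u_>)\kappa=\frac{\alpha(u)\alpha(v)}{\max\{\alpha(u_>),\alpha(\epsilon)\}^2}
=\alpha(u)\alpha(v)\int d\mu(\lambda)\,\theta(|u|<\lambda)\,\theta(|v|<\lambda).
\]
Therefore
\begin{equation}
\begin{split}
P_\epsilon&=\int d\mu(\lambda)\int d^2w\int d^2z\,\langle\|X_\lambda(w)\|^2\rangle_Y,\\
X_\lambda(w)&=\int_{|u|<\lambda}\frac{d^2u}{u^2}\,\phi(w-u)\,\alpha(u)\,\C^{1/2}W_u .
\end{split}
\label{sq}
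\end{equation}

\medskip\noindent
{\it $H$ grows slowly.} We have $\psi/\alpha\le\alpha(r)/\alpha(\epsilon)^2$ and
\begin{equation}
\int_{r_1<|r|<r_2}\frac{d^2r}{r^2}\,\alpha(r)=\frac{2\pi}\beta\log\frac{\alpha(r_2)}{\alpha(r_1)} .
\label{ring}
\end{equation}
Split the integral for $H$ at $|r|=r_0e^{-CY/\gamma}$. Below this size color transparency gives a contribution $O(1)$. Above it we use $\sigma=O(Y^2)$ and Eq.~(\ref{ring}). At fixed $\ell$ and $\epsilon$ this gives
\begin{equation}
0\le H(Y)=O(Y^2\log Y)=o(Y^3).
\label{H}
\end{equation}

\medskip\noindent
{\it The kernel $e_\epsilon$ is integrable and concentrates at the origin.} At fixed $\ell$ and $\delta>0$,
\begin{equation}
\sup_\epsilon\int d^2u\,d^2v\,|e_\epsilon|<\infty,\qquad
\lim_{\epsilon\to0}\int_{u_>>\delta}d^2u\,d^2v\,|e_\epsilon|=0 .
\label{err}
\end{equation}
To see this, take $|u|\le|v|$ by symmetry. Since $d\psi(t)$ is a probability measure on $(0,\epsilon]$, the difference $|\psi(u-v)-\psi(v)|$ is the probability that $t$ lies between $|u-v|$ and $|v|$. As $g\kappa$ is bounded, it suffices to bound $\int d^2u\,d^2v/(u^2v^2)$ under this condition at fixed $t$.

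The condition implies $|u|\ge\big||v|-t\big|$, and so $|v|\ge t/2$. For $|v|\le2t$ the $u$ integral is at most $2\pi\log\left(|v|/\big||v|-t\big|\right)$. Its integral with $d^2v/v^2$ over $t/2\le|v|\le2t$ is finite and independent of $t$. For $|v|>2t$ we need $|u-v|\le t$, so $|u|>|v|/2$ and the $u$ integral is at most $4\pi t^2/v^2$. The region $|v|>\delta\ge2t$ then contributes at most $4\pi^2t^2/\delta^2$. This proves both statements.

\section{Evaluation of the sum rule at high energy}

\subsection{Average over the disk}

For a bounded measurable functional $F$ of the field, define
\begin{equation}
\E_YF=\frac1{Z_Y}\int_0^YdY'\int_{|b|<LY'}d^2b\,\langle F[U_{b+\,\cdot}]\rangle_{Y'},\qquad Z_Y=\frac{\pi L^2Y^3}3 .
\end{equation}
We do not assume that this converges. Take any sequence $Y_k\to\infty$, and let Lim be the limit along a free ultrafilter on it. This is a linear, order-preserving rule which assigns to each bounded sequence one of its limit points. Put
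\[
\E F={\rm Lim}\ \E_YF,\qquad \overline f={\rm Lim}\ \frac1{Z_Y}\int_0^YdY'f(Y').
\]
By the Gelfand and Riesz representation theorems, $\E$ is the expectation on an ordinary probability space. The bounded functionals, such as each $U_x$, are random variables on this space and obey the same algebraic relations as before. A shift by $x$ changes $\E_YF$ by at most $C\sup|F|\min(1,|x|/LY)$. Hence $\E$ is translation invariant, also under an integral over $x$ with an integrable weight.

Let $f_t$ be the normalized Gaussian of variance $t$, and let $M^t_x=\int d^2y\,f_t(x-y)U_y$ be the smeared Wilson line. It has operator norm at most 1 and is Lipschitz in $x$, uniformly in the field.

By translation invariance, $\E(M^t_0,M^{t'}_0)=m(t+t')$ with $m(t)=\E(U_0,M^t_0)$. The function $m(2t)=\E\|M^t_0\|^2\le1$ is nonincreasing, because further smearing is an average of translates. Thus $m(0+)$ exists, and
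\[
\E\|M^t_x-M^{t'}_x\|^2=m(2t)+m(2t')-2m(t+t')\to0\qquad(t,t'\to0).
\]
So $M^t_x$ converges in mean square, uniformly in $x$, to a field $M_x$. This field is mean-square continuous, and $M^t=f_t*M$. It is the part of the Wilson line which a projectile of fixed size can resolve at infinite energy. It has two properties.

First, $M_0$ is the conditional expectation of $U_0$, given the fields $M^{(3)}$ and $M^{(8)}$:
\begin{equation}
\E[\,U_0\,|\,M\,]=M_0 .
\label{cond}
\end{equation}
Indeed, let $F$ be a bounded Lipschitz function of finitely many $M^{t'}_{x_i}$. Shifting $U_0F$ by $y$ and averaging with $f_t(y)$ gives $\E[U_0F]=\E[M^t_0F]+O(\sqrt{t/t'})$. Now let $t\to0$ and then $t'\to0$.

Second, a Wilson line at an integrated position may be replaced by $M$. In particular, for any integrable $c(u,v)$ supported in $u_>\le r_0$,
\begin{equation}
\overline{\int d^2u\,d^2v\ c\,G}=\int d^2u\,d^2v\ c\,\Gamma,\qquad
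\Gamma(u,v)=\E\,\re(M_uU_0^\dagger,\C[M_vU_0^\dagger]).
\label{rep}
\end{equation}
Indeed, the region $|z|>LY$ drops out by (A2) and Eq.~(\ref{gap}). Replacing $U_u,U_v$ by $M^t_u,M^t_v$ is the same as smearing $c$. For every field it changes the integral by at most $8\|c-c*(f_t\otimes f_t)\|_{L^1}$, which tends to zero with $t$. After the replacement the integral is a uniform limit of finite sums, so it commutes with $\E$. Letting $t\to0$ gives Eq.~(\ref{rep}). The function $\Gamma$ is continuous, and $|\Gamma|\le8$.

We now average the sum rule (\ref{sr}). The term $dH/dY$ drops out by Eq.~(\ref{H}). Since $g\psi\ge0$ and $\int g\psi\le1$, we find
\begin{equation}
\overline{P_\epsilon}\le C_0+\eta_\epsilon,\qquad \eta_\epsilon=\int d^2u\,d^2v\,|e_\epsilon\Gamma| ,
\label{bound}
\end{equation}
where $C_0$ comes from the bound on $\Delta$ and is {\it independent of $\ell$ and $\epsilon$}. By Eq.~(\ref{err}), $\eta_\epsilon$ is bounded at fixed $\ell$, and it tends to zero with $\epsilon$ if $\Gamma(0,0)=0$.

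\subsection{Two consequences of positivity}

We first show that
\begin{equation}
\Gamma(0,0)=0 .
\label{zero}
\end{equation}
Label $X_\lambda$ by $\tau=\alpha(\lambda)^{-2}$, which runs from $\tau_0=\alpha(r_0)^{-2}$ to $T=\alpha(\epsilon)^{-2}$. Apart from a positive mass at $\tau_0$, we have $d\mu=d\tau$. From $\|X-X'\|^2\le2\|X\|^2+2\|X'\|^2$,
\[
\int_{\tau_0}^{T/4}d\tau\,\|X_\tau-X_{4\tau}\|^2\le\frac52\int_{\tau_0}^Td\tau\,\|X_\tau\|^2 .
\]
The difference on the left involves only the ring $\frac12\tau^{-1/2}<\alpha(u)<\tau^{-1/2}$, so Eq.~(\ref{rep}) applies to it. Equations (\ref{sq}) and (\ref{bound}) give
\begin{gather*}
\int_{\tau_0}^{T/4}d\tau\,J(\tau)\le\frac52(C_0+\eta_\epsilon),\\
J(\tau)=\int_{u,v\,\in\,{\rm ring}}\frac{d^2u\,d^2v}{u^2v^2}\,\alpha(u)\alpha(v)\,g(u-v)\,\Gamma(u,v).
\end{gather*}
As $\tau\to\infty$ the ring shrinks to the origin, while its weight (\ref{ring}) stays equal to $(2\pi/\beta)\log2$. Hence $J(\tau)\to[(2\pi/\beta)\log2]^2g(0)\Gamma(0,0)$. The integral of $J$ stays bounded above as $T\to\infty$, while $g(0)>0$ and $\Gamma(0,0)\ge0$. This proves Eq.~(\ref{zero}), and therefore $\eta_\epsilon\to0$.

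Next fix $\delta>\ell$, take $\epsilon<\delta/2$, and keep only $|w|>\delta$ in Eq.~(\ref{sq}). Then $|u|,|v|>\delta/2$, so $\psi(u_>)=1$ and Eq.~(\ref{rep}) applies again. Letting $\epsilon\to0$ in Eq.~(\ref{bound}), we get
\[
\int_{|w|>\delta}d^2w\int d^2u\,d^2v\ \phi(w-u)\phi(w-v)\,\frac{\kappa(u,v)\Gamma(u,v)}{u^2v^2}\le C_0 .
\]
Now let $\ell\to0$, and then $\delta\to0$. Since $\kappa(w,w)=1$ for $|w|<r_0$,
\begin{equation}
\int_{|w|<r_0}\frac{d^2w}{|w|^4}\,\Gamma(w,w)\le C_0 .
\label{fin}
\end{equation}

\subsection{Gluon lines}

Take $R=8$. By Eqs.~(\ref{gap}) and (\ref{zero}), $\|M_0\|=|(U_0,M_0)|$ with probability one, so $M_0$ is a real multiple of $U_0$. Any two octet matrices satisfy
\begin{equation}
(U,U')=\frac{|{\rm tr}_3\,U^\dagger U'|^2-1}8\ge-\frac18 ,
\label{oct}
\end{equation}
so they cannot be opposite. Where $M_0\ne0$, the matrix $U_0$ is therefore a function of $M_0$, and Eq.~(\ref{cond}) gives $U_0=M_0$ there. By translation invariance,
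\[
M_x=\chi_xU_x,\qquad\chi_x=\|M_x\|\in\{0,1\}.
\]

Put $D(w)=\E\|M_w-M_0\|^2$. Using Eqs.~(\ref{gap}), (\ref{oct}) and (\ref{cond}) in turn,
\begin{align*}
\Gamma(w,w)&\ge3\,\E\left[\chi_w\left(1-(U_0,U_w)^2\right)\right]
\ge\frac{21}8\,\E\left[\chi_w\left(1-(U_0,U_w)\right)\right]\\
&=\frac{21}8\,\E\left[\|M_w\|^2-(M_0,M_w)\right]=\frac{21}{16}D(w).
\end{align*}
By Eq.~(\ref{fin}), $D(w)/|w|^4$ is integrable near the origin.

This forces $D=0$, by a version of a known criterion for a function to be constant\cite{brezis}. The triangle inequality and translation invariance give $D(w)\le n^2D(w/n)$ for every positive integer $n$. For any $K$,
\[
\int_{|w|<K}\frac{d^2w}{|w|^4}\,D(w)\le\int_{|w|<K/n}\frac{d^2w}{|w|^4}\,D(w)\ \to\ 0\qquad(n\to\infty).
\]
Since $D$ is continuous, it vanishes everywhere. With $\chi=\chi_0$ we have shown that
\begin{equation}
M^{(8)}_x=\chi\,U^{(8)}_0\qquad\mbox{for every }x .
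\label{M8}
\end{equation}

\subsection{Quark lines}

For $R=3$, Eqs.~(\ref{gap}) and (\ref{zero}) show that $M_0^{(3)}$ is a complex multiple of $U^{(3)}_0$. Where it is nonzero, it fixes $U_0^{(3)}$ up to a center element, and so it fixes $U^{(8)}_0$. Equation (\ref{cond}) then gives $M_0^{(8)}=U_0^{(8)}$ there, that is, $\chi=1$. Hence
\begin{equation}
\|M^{(3)}_0\|\le\chi .
\label{le}
\end{equation}

For an integrable $c(r)\ge0$ supported in $|r|\le r_0/2$, the argument for Eq.~(\ref{rep}), together with Eq.~(\ref{cond}), gives
\[
\overline{\int d^2r\,c\,\sigma_R}=2\int d^2r\,c(r)\left[1-\E\,\re(M^{(R)}_0,M^{(R)}_r)\right].
\]
For $R=8$ the bracket is $1-\E\chi$. By (A4) and continuity, $\E\,\re(M^{(3)}_0,M^{(3)}_r)\ge\E\chi$ for $|r|\le r_0/2$. Then
\[
\E\|M^{(3)}_r-M^{(3)}_0\|^2\le2\left(\E\|M_0^{(3)}\|^2-\E\chi\right)\le0 .
\]
So $\|M^{(3)}_0\|=\chi$, and $M_x^{(3)}$ is independent of $x$, since any displacement is a sum of small ones. By Eq.~(\ref{cond}),
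\[
\E\left[\chi\|U^{(3)}_0-M^{(3)}_0\|^2\right]=\E\left[\chi\left(1-\|M_0^{(3)}\|^2\right)\right]=0 .
\]
We conclude that
\begin{equation}
M^{(3)}_x=\chi\,U^{(3)}_0\qquad\mbox{for every }x ,
\label{M3}
\end{equation}
with the same $\chi$ as for gluons.

\section{Results and Concluding Remarks}

We can now complete the proof of the Theorem. Consider the functional $S_h=S_h(0)$ of Eq.~(\ref{had}). Truncate the Fock sum, replace each $U$ by $M^t$, and approximate the integrals by finite sums. As in the proof of Eq.~(\ref{rep}), the error is arbitrarily small, uniformly in the field.

By Eqs.~(\ref{M8}) and (\ref{M3}), $M^t_x=\chi U_0$ for gluons, for quarks and, by complex conjugation, for antiquarks. The tensor product in Eq.~(\ref{had}) thus becomes $\chi$ times a global color rotation, which leaves a singlet unchanged. Hence, with probability one,
\begin{equation}
S_h=\chi\in\{0,1\}\qquad\mbox{for each projectile }h .
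\label{bw}
\end{equation}
A typical point of a typical target configuration is transparent ($\chi=1$) or black ($\chi=0$), and all projectiles agree on which.

By (A2),
\[
\overline{\left|\sigma^{hp}_{\rm tot}-\sigma^{h'p}_{\rm tot}\right|}\le2\,\E|S_h-S_{h'}|=0 .
\]
The sequence $Y_k$ was arbitrary, so Eq.~(\ref{thm}) follows. This proves the Theorem and Eq.~(\ref{main}). The common coefficient is
\begin{equation}
B=2\pi L^2\,(1-\E\chi),
\end{equation}
which is twice the mean black area divided by $Y^2$.

The kaon coefficient can therefore be taken from $p(\bar p)p$ scattering, where the data reach much higher energies. The fit of Ref.~\cite{II} uses the same parametrization as Ref.~\cite{IB}, and it gives
\begin{equation}
\begin{array}{ll}
B_{Kp}=0.280\pm0.015\ {\rm mb}&\mbox{from Eq.~(\ref{main}) and $B_{pp}$\cite{II}},\\
B_{Kp}=0.328\pm0.045\ {\rm mb}&\mbox{from kaon data\cite{IB}}.
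\end{array}
\end{equation}
The two values differ by one standard deviation, and the first error is one third of the second. Both are fit errors within that parametrization. A later fit which includes LHC data, and which imposes Eq.~(\ref{main}) as a hypothesis, gives $B=0.293\pm0.004_{\rm stat}\pm0.026_{\rm syst}$~mb\cite{HIIK}.

We end with four comments.

\medskip\noindent
i) The assumptions are compatible with $B>0$, as the following example shows. Take $U=1$ outside a disk of radius $a=r_0+L'Y$. Cut the disk into cells by Poisson random lines, such that a convex figure of perimeter $p$ is uncut with probability $e^{-Qp/2}$, where $Q=e^{cY}/r_0$. Give the cells independent Haar-distributed matrices, and count the exterior as one more cell.

Let $A_\cup$ and $A_\cap$ be the areas of the union and the intersection of the disk with its translate by a distance $r$. Then $\sigma_3=\sigma_8=2(A_\cup-A_\cap e^{-Qr})$. Since $\partial_YA_\cup\ge2\pi aL'\ge\partial_YA_\cap$,
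\[
\partial_Y\sigma\ge4\pi aL'(1-e^{-Qr})+2cA_\cap Qr\,e^{-Qr}.
\]
The Haar average of $(W_u,\C W_v)$ vanishes unless $x$ and $y$ share a cell which does not contain $z$. The point $z$ is then separated from them by a line or by the rim, so
\[
G\le8u_<\left(A_\cap Qe^{-Qr}+4a\right).
\]
Now $\int d^2u\,r^2u_</(u^2v^2)$ is a constant times $r$, and $1-e^{-Qr}\ge r/2r_0$ for $r\le r_0/2$. So Eq.~(\ref{evo}) holds with $\Delta\ge0$ once $c$ and $L'$ are large enough. For $L>L'$ and projectiles of bounded size all the assumptions hold, and $B=2\pi L'^2$.

\medskip\noindent
ii) The evolution equation is essential. For $c=0$ the same example still satisfies (A1), (A2) and (A4). But the coefficient of $Y^2$ for a dipole is then $2\pi L'^2(1-e^{-r/r_0})$, which depends on its size.

\medskip\noindent
iii) No special property of the proton was used. If the assumptions also hold with a hadron $h'$ as the target, then $B_{hh'}=B_{ph'}=B_{h'p}=B_{pp}$. If (A4) is dropped, Eqs.~(\ref{M8}) and (\ref{le}) still give a common $B$ for all purely gluonic projectiles, and this value is a lower bound for every hadron.

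\medskip\noindent
iv) The Theorem does not establish the $\log^2s$ growth itself, the value of $B$, or the energy at which the limit is approached. The sum of squares (\ref{sq}) uses the form (\ref{run}) of the running coupling. Corrections of relative order $\alpha_s$ to the kernel, including a change to another running-coupling prescription, are not covered by the bound on $\Delta$. Extending the result to the next-to-leading-order equation remains open.

\end{document}
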